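\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z_+^2}
\newcommand{\iin}{\iota_{\rm in}}
\newcommand{\iout}{\iota_{\rm out}}
\newcommand{\vto}{\stackrel{v}{\to}}

\begin{document}

\title[Joint degree tails under general attachment rules]{Joint regular variation of in-degree and out-degree under general preferential attachment rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Multivariate heavy tails, nonlinear preferential attachment, directed networks, angular measure}

\begin{abstract}
We study directed preferential attachment when the propensities of a node to send and to receive edges are general, asymptotically homogeneous functions of both of its degrees. The joint degree distribution converges under an explicit Lipschitz condition, and without that condition it need not have a deterministic limit. Under two nondegeneracy assumptions we prove that the limit is jointly regularly varying, compute both tail indices, and show that the tail measure is of one of four types. The non-standard regular variation of the linear model is one of them. In another, the tails are governed by an unstable ratio of the two degrees. Every smooth positive angular density is produced by rules arbitrarily close to a linear one.
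\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider the directed network of \cite{KRR} and \cite{BBCR} with a general attachment rule. Fix $\alpha>0$, $\gamma>0$ and $\beta\ge0$ with $\alpha+\beta+\gamma=1$. A \emph{rule} is a pair of strictly positive functions $f_1,f_2$ on $\Z=\{0,1,\dots\}^2$. Growth begins from a finite directed graph $G(n_0)$ with $n_0\geq1$ edges. Given the graph $G(n)$, which has $n$ edges and $N(n)$ nodes, let $D_v(n)$ be the pair (in-degree, out-degree) of the node $v$, and put $Z_k(n)=\sum_vf_k(D_v(n))$. A \emph{target} is a node drawn with probabilities $f_1(D_v(n))/Z_1(n)$, and a \emph{source} is a node drawn with probabilities $f_2(D_v(n))/Z_2(n)$. One of three steps then produces $G(n+1)$.
\begin{itemize}
\item An $\alpha$-step, taken with probability $\alpha$, adds a new node and an edge from it to a target.
\item A $\beta$-step, taken with probability $\beta$, adds an edge from a source to an independently drawn target.
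\item A $\gamma$-step, taken with probability $\gamma$, adds a new node and an edge to it from a source.
\end{itemize}
Let $N_x(n)$ count the nodes of $G(n)$ with degree pair $x=(x_1,x_2)$, and put
\[
a_1=\alpha+\beta,\qquad a_2=\beta+\gamma,\qquad \bar d=1/(1-\beta).
\]
The average degree $n/N(n)$ tends to $\bar d$ a.s.

For the \emph{linear rule} $f_k(x)=x_k+\delta_k$, \cite{BBCR} showed that $N_x(n)/N(n)$ converges to a distribution whose marginals have tail indices $1/c_1$ and $1/c_2$, where $c_k=a_k/(1+\delta_k(1-\beta))$. \cite{SRTDWW} proved that this distribution is jointly regularly varying and found its tail measure. Their result was extended to the mass function by \cite{WR16} and, for $\beta=0$, to the tail empirical measure by \cite{WR20}. \cite{Britton} represented the limit by two independent birth processes observed at one exponential time.

In the linear model the two degrees of a node are dependent only through its age. One would like to know which joint tails preferential attachment produces when the degrees influence each other, and how to read them off from the rule. \cite{KRR} began with rates depending on both degrees but solved only special cases without interaction. \cite{Britton} proposed affine rules with cross terms and posed their tail behavior as an open problem. For linear rules with reciprocated edges, \cite{WR22} and \cite{CWR} used multitype branching processes to show that the tail measure lies on a ray. We know of no result on joint tails for a nonlinear rule with interacting degrees.

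For such rules even the existence of a limit is in question. The branching process embeddings that handle nonlinear trees \citep{RTV,Rosengren} rely on there being a single normalizing sum, and here there are two. \cite{BBC} meet the same obstacle in a model with two communities and sublinear weights.

We treat rules that are asymptotic to arbitrary smooth homogeneous functions of degree one, and prove the following.
\begin{enumerate}
\item The degree distribution converges a.s.\ under an explicit Lipschitz condition (Theorem \ref{t:lln}). Some condition is needed: changing six values of a linear rule can destroy the deterministic limit (Proposition \ref{p:break}).
\item Apart from degenerate cases, the limit is jointly regularly varying, and its tail measure is of one of four types (Theorem \ref{t:main}). The type and both indices are determined by the zeros of one function on $[0,1]$, which describes the drift of the proportion of in-edges at a large node. An \emph{unstable} zero can dominate. The tail is then heavier than the growth rate along any stable proportion would suggest.
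\item Preferential attachment puts essentially no restriction on extremal dependence. Every index greater than 1 occurs together with every smooth positive angular density, for rules arbitrarily close to linear (Theorem \ref{t:all}).
\end{enumerate}
A special case answers Britton's question when edges are not reciprocated, except for one borderline case (Corollary \ref{c:affine}). As in \cite{SRTDWW}, the tail statements concern the limiting distribution.

Section \ref{sec:mrv} fixes the terminology of regular variation, and Section \ref{sec:limit} constructs the limiting distribution. Section \ref{sec:tails} determines its tails and ends with a discussion of the dependence structures that can arise.

\section{Multivariate regular variation}\label{sec:mrv}

We follow \cite{Resnick}. A nonnegative random vector $(I,O)$ is \emph{jointly regularly varying} with indices $\iin,\iout$ and \emph{tail measure} $\nu\neq0$ if, as $t\to\infty$,
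\begin{equation}\label{e:mrv}
tP\bigl[(t^{-1/\iin}I,\;t^{-1/\iout}O)\in\cdot\,\bigr]\vto\nu
\end{equation}
vaguely on $[0,\infty]^2\setminus\{0\}$. Power functions are the only scalings we need. The regular variation is \emph{standard} if $\iin=\iout$, and \emph{non-standard} otherwise.

For $x\ne0$ we call
\[
m=|x|=x_1+x_2\qquad\text{and}\qquad\theta=\theta(x)=x_1/|x|
\]
the \emph{level} and the \emph{direction} of $x$. In the standard case, with common index $\iota$, the tail measure is a multiple of $m^{-1-\iota}\,dm\,S(d\theta)$ for a probability measure $S$ on $[0,1]$, the \emph{angular measure}. One speaks of \emph{full asymptotic dependence} when $\nu$ lies on a single ray in the open quadrant, and of \emph{asymptotic independence} when it lies on the axes.

Below, $e_1,e_2$ are the unit vectors, $\mu(f)=\sum_x\mu(x)f(x)$, and terms indexed by a point outside $\Z$ are zero. The letter $C$ denotes a finite positive constant that may change from line to line.

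\section{The limiting distribution of in-degree and out-degree}\label{sec:limit}

Let $p_0$ put mass $\alpha\bar d$ at $(0,1)$ and mass $\gamma\bar d$ at $(1,0)$. For $c\in(0,\infty)^2$, let $X(t)$ be the Markov process that starts with law $p_0$ and jumps from $x$ to $x+e_k$ at rate $c_kf_k(x)$. All our rules grow at most linearly, so it does not explode. Let $p^c$ be the law of $X(T)$, where $T$ is an independent standard exponential variable. This is the representation that \cite{Britton} found for affine rules. The law $p^c$ is the unique solution of
\begin{equation}\label{e:rec}
\Bigl(1+\sum_kc_kf_k(x)\Bigr)p^c(x)=p_0(x)+\sum_kc_kf_k(x-e_k)\,p^c(x-e_k),
\end{equation}
and it is positive at every $x\neq0$.

Put $L^\pm_{kl}=\sup_x\bigl(f_k(x+e_l)-f_k(x)\bigr)^\pm$ and $L_{kl}=L^+_{kl}+L^-_{kl}$. Our condition for convergence is the following.
\begin{itemize}
\item[(C)] The $L_{kl}$ are finite, and there are affine functions $g_k\le f_k$ with $g_k(\bar d,\bar d)>0$ such that, with $\bar c_k=a_k\bar d/g_k(\bar d,\bar d)$, the matrix $(\bar c_kL_{kl})$ has spectral radius less than 1.
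\end{itemize}
By comparing row sums, (C) holds if $f_k(x)\ge\delta_k+M_{k1}x_1+M_{k2}x_2$ and
\begin{equation}\label{e:rows}
a_k(L_{k1}+L_{k2})<(1-\beta)\delta_k+M_{k1}+M_{k2},\qquad k=1,2.
\end{equation}
Thus (C) covers all affine rules, their small Lipschitz perturbations, and every Lipschitz rule to which a large enough constant has been added. Under (C) we fix $\omega\in(0,\infty)^2$ and $\varrho<1$ such that
\begin{equation}\label{e:omega}
\sum_k\omega_k\bar c_kL_{kl}\le\varrho\,\omega_l,\qquad l=1,2.
\end{equation}

By a \emph{mean-field solution} we mean a family $(\mu_t)_{t\in\mathbb R}$ of probability distributions on $\Z$, each with both means equal to $\bar d$, such that $c_k(t)=a_k\bar d/\mu_t(f_k)$ is continuous and
\begin{equation}\label{e:mf}
\frac{d}{dt}\mu_t(x)=\sum_kc_k(t)\bigl[(f_k\mu_t)(x-e_k)-(f_k\mu_t)(x)\bigr]+p_0(x)-\mu_t(x).
\end{equation}

\begin{lemma}\label{l:unique}
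Under {\rm(C)} there is at most one mean-field solution.
\end{lemma}

\begin{proof}
Take two solutions $\mu,\mu'$ with coefficients $c,c'$. Since $f_k\ge g_k$, both $c_k(t)$ and $c_k'(t)$ are at most $\bar c_k$. Fix $s$, and start processes $Y,Y'$ at time $s$ with laws $\mu_s,\mu'_s$. Their $k$th coordinates increase by 1 at rates $c_k(t)f_k(Y)$ and $c'_k(t)f_k(Y')$, simultaneously at the smaller of these rates. At rate 1, both processes are reset to a common point drawn from $p_0$. With the coefficients given, \eqref{e:mf} can be solved uniquely level by level. Hence the laws of $Y$ and $Y'$ at time $t\geq s$ are $\mu_t$ and $\mu'_t$.

Put $d_k(t)=E|Y_k(t)-Y'_k(t)|$. By Dynkin's formula, for almost every $t$,
\[
d_k'(t)\le E\bigl|c_kf_k(Y)-c'_kf_k(Y')\bigr|-d_k(t).
\]
The difference inside the absolute value has mean zero. If $c_k(t)\le c'_k(t)$, the expectation is therefore
\begin{align*}
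2E\bigl(c_kf_k(Y)-c'_kf_k(Y')\bigr)^+
&\le2\bar c_k\,E\bigl(f_k(Y)-f_k(Y')\bigr)^+\\
&\le2\bar c_k\sum_l\bigl[L^+_{kl}E(Y_l-Y'_l)^++L^-_{kl}E(Y_l-Y'_l)^-\bigr].
\end{align*}
Since $Y_l-Y_l'$ also has mean zero, the last expression equals $\bar c_k\sum_lL_{kl}d_l(t)$. The case $c_k(t)>c'_k(t)$ is symmetric. By \eqref{e:omega},
\[
\omega\cdot d(t)\le e^{-(1-\varrho)(t-s)}\,\omega\cdot d(s)\le2\bar d\,(\omega_1+\omega_2)\,e^{-(1-\varrho)(t-s)}.
\]
Letting $s\to-\infty$ gives $\mu_t=\mu'_t$.
\end{proof}

The passage from the graph to \eqref{e:mf} uses the ODE method of stochastic approximation \citep{Benaim}. \cite{BBC} also combine that method with a coupling.

\begin{theorem}\label{t:lln}
Assume {\rm(C)}. There is exactly one $c\in(0,\infty)^2$ for which both means of $p^c$ equal $\bar d$. For this $c$,
\[
\lim_{n\to\infty}N_x(n)/N(n)=p^c(x)\quad\text{a.s.\ for every }x\in\Z.
\]
\end{theorem}

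\begin{proof}
Put $\hat\mu_n(x)=\bar dN_x(n)/n$ and $\hat c_k(n)=na_k/Z_k(n)=a_k\bar d/\hat\mu_n(f_k)$. Both first moments of $\hat\mu_n$ equal $\bar d$, and its total mass tends to 1 a.s. Hence $\limsup\hat c_k(n)\le\bar c_k$. Given $G(n)$, the $k$th degree of an existing node $v$ increases with probability $\hat c_k(n)f_k(D_v(n))/n$.

We first bound a higher moment. Choose $r\in(1,3/2)$ and $\varrho'$ with $r\varrho<\varrho'<1$, and let $S_n=\sum_v(1+\omega\cdot D_v(n))^r$. An increase of $x_k$ by 1 raises $(1+\omega\cdot x)^r$ by at most $r\omega_k(C+\omega\cdot x)^{r-1}$, whether or not the other coordinate increases too. Moreover $f_k(x)\le f_k(0)+\sum_lL_{kl}x_l$. So \eqref{e:omega} gives, a.s.\ for all large $n$,
\[
E\bigl(S_{n+1}-S_n\mid G(n)\bigr)\le C+\varrho'S_n/n.
\]
Thus $s_n=S_n/n$ satisfies
\[
s_{n+1}-s_n\le\frac{C-(1-\varrho')s_n+\xi_n}{n+1},
\]
with martingale differences $\xi_n=O(n^{r-1})$. The series $\sum\xi_n/(n+1)$ converges a.s., and the remaining term is negative when $s_n$ is large. Therefore
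\begin{equation}\label{e:ui}
\sup_n\sum_x|x|^r\hat\mu_n(x)<\infty\quad\text{a.s.}
\end{equation}

Next, for fixed $x$,
\begin{equation}\label{e:sa}
\hat\mu_{n+1}(x)-\hat\mu_n(x)=\frac{\mathcal D_n(x)+O(1/n)+\xi_n(x)}{n+1}.
\end{equation}
Here $\mathcal D_n(x)$ is the right side of \eqref{e:mf} with $\hat\mu_n$ and $\hat c_k(n)$ in place of $\mu_t$ and $c_k(t)$, and the $\xi_n(x)$ are bounded martingale differences. The term $O(1/n)$ accounts for loops. Indeed, a loop is added at a node of degree at most $|x|$ with conditional probability $O\bigl(N(n)/(Z_1(n)Z_2(n))\bigr)$. The error terms in \eqref{e:sa} form an a.s.\ convergent series.

Place $\hat\mu_n$ at time $\sum_{j\le n}1/j$ and interpolate linearly. For each $x$ the resulting function is bounded and Lipschitz. Any sequence of shifts of this path by times tending to infinity therefore has a subsequence that converges, for every $x$, locally uniformly on $\mathbb R$. By \eqref{e:ui}, the total mass, the means and the integrals of $f_k$ converge as well. By \eqref{e:sa}, the limit is a mean-field solution.

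In particular a mean-field solution exists. It is unique by Lemma \ref{l:unique}, so it coincides with its time shifts and is constant. A constant solution satisfies \eqref{e:rec}, and hence equals $p^c$ with $c_k=c_k(0)$. Thus $\hat\mu_n(x)\to p^c(x)$ a.s.

Finally, Dynkin's formula gives, for any $c$,
\begin{equation}\label{e:means}
EX_k(T)=(1-a_k)\bar d+c_k\,p^c(f_k).
\end{equation}
If both means equal $\bar d$, then $p^c$ is a constant mean-field solution with coefficients $c$. So this $c$ is unique.
\end{proof}

\begin{remark}\label{r:any}
Drop (C) and assume only $f_k(x)=O(1+|x|)$. Suppose that, on some event, $N_x(n)/N(n)$ converges to a probability distribution with both means $\bar d$. By Scheff\'e's lemma the $\hat c_k(n)$ converge on that event, and \eqref{e:sa} shows that the limit is $p^c$ for a possibly random $c$. Theorem \ref{t:main} below is proved for arbitrary $c$, so it applies to such limits too.
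\end{remark}

Theorem \ref{t:lln} is false without (C). In the next example the symmetry between in-degree and out-degree is broken by the early history of the graph.

\begin{prop}\label{p:break}
Let $\alpha=\gamma=1/2$, and let $G(1)$ be one node with a loop. There is a rule that differs from $f_k(x)=x_k+1$ in six values and for which the empirical degree distribution does not converge in probability to any deterministic limit.
\end{prop}

\begin{proof}
Put $\epsilon=10^{-3}$, $K_1=2/\epsilon^2$ and $K_2=20(K_1+2)/\epsilon$. Let $f_1(i,j)=i+1$, except that $f_1(1,0)=K_1$ and $f_1(0,2)=f_1(1,2)=K_2$. Let $f_2(i,j)=f_1(j,i)$. Define
\[
Q(n)=2N_{20}(n)+N_{21}(n),\qquad Q'(n)=2N_{02}(n)+N_{12}(n).
\]
We show that, with positive probability, $Q(n)\ge0.4n$ and $Q'(n)\le0.004n$ for all large $n$. By symmetry the same holds with $Q$ and $Q'$ exchanged, and the proposition follows.

Let $n_1$ be large and odd. With positive probability, the steps up to $n_1$ alternate between a $\gamma$-step whose source is the first node and an $\alpha$-step whose target is the node just created. Then $Q(n_1)=n_1-1$ and $Q'(n_1)=N_{10}(n_1)=0$. Condition on this history, and count steps from time $n_1$ on.

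Call a step from $G(n)$ \emph{stray} if $Q(n)\ge n/10$ and one of the following holds:
\begin{itemize}
\item it is a $\gamma$-step whose source is not at $(2,0)$ or $(2,1)$;
\item it is an $\alpha$-step whose target is not at $(1,0)$, $(0,2)$ or $(1,2)$, and $N_{10}(n)\ge\epsilon n$.
\end{itemize}
By the choice of $K_1$ and $K_2$, each step is stray with conditional probability at most $\epsilon$. By the Azuma--Hoeffding inequality, the following event has positive probability: for all $n\geq n_1$, at most $2\epsilon n$ steps up to time $n$ are stray, and the number $A$ of $\alpha$-steps is within $\epsilon n$ of $(n-n_1)/2$. We work on this event.

Suppose that $Q(j)\ge j/10$ for $n_1\le j<n$. Only stray steps increase $Q'$, each by at most 2. So $Q'(n)\le4\epsilon n$, and at most $4\epsilon n$ targets have been at $(0,2)$ or $(1,2)$. Let $M$ count the targets at $(1,0)$, and let $n'\le n$ be the last time with $N_{10}(n')<\epsilon n'$. All but $\epsilon n$ of the nodes created at $(1,0)$ have left that state by time $n'$, and at most $2\epsilon n$ of them left through a stray $\gamma$-step. After time $n'$, all but $6\epsilon n+1$ of the $\alpha$-steps are counted by $M$. Together these facts give $M\ge(n-n_1)/2-13\epsilon n$.

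A step counted by $M$ raises $Q$ by 2. Any other $\alpha$-step lowers $Q$ by at most 2, and a $\gamma$-step lowers it by at most 1. Hence
\[
Q(n)\ge n_1-1+2M-2(A-M)-(n-n_1-A)\ge n/2-54\epsilon n\ge0.4n.
\]
Induction on $n$ completes the proof.
\end{proof}

\section{Joint regular variation of in-degree and out-degree}\label{sec:tails}

Fix any $c\in(0,\infty)^2$. Write $p=p^c$, and let $D=(D_1,D_2)=(I,O)$ have law $p$. We assume that the rule is asymptotically homogeneous in the following sense.
\begin{itemize}
\item[(H)] For $x\ne0$,
\[
f_k(x)=\bigl(F_k(x)+\delta_k\bigr)\bigl(1+\varepsilon_k(x)\bigr),\qquad\delta_k>0.
\]
The functions $F_k\ge0$ are $C^3$ on $[0,\infty)^2\setminus\{0\}$ and homogeneous of degree one, with $F_1+F_2>0$. If $F_1(0,1)=0$ then $\partial_1F_1(0,1)>0$, and if $F_2(1,0)=0$ then $\partial_2F_2(1,0)>0$. For some $\eta\in(0,1]$, we have $\varepsilon_k(x)=O(|x|^{-\eta})$ and $\varepsilon_k(x+e_l)-\varepsilon_k(x)=O(|x|^{-1-\eta})$.
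\end{itemize}
No monotonicity is required, and the rule is arbitrary on any finite set.

Put $b_k=c_kf_k$ and $B_k=c_kF_k$. In terms of level and direction, the equation $\dot x=B(x)$ reads $\dot m=\lambda(\theta)m$, $\dot\theta=h(\theta)$, where
\begin{equation}\label{e:lh}
\lambda(\theta)=(B_1+B_2)(\theta,1-\theta)>0,\qquad h(\theta)=B_1(\theta,1-\theta)-\theta\lambda(\theta).
\end{equation}
Note that $h(0)\ge0\ge h(1)$. Our first nondegeneracy assumption, in force for the rest of the paper, is that \emph{the zeros of $h$ in $[0,1]$ are simple}. A zero is \emph{stable} if $h'<0$ there and \emph{unstable} if $h'>0$. There are finitely many zeros, the two kinds alternate, and at least one zero is stable.

For a zero $z$, let
\[
\sigma(z)=1\ \ \text{if }0<z<1,\qquad\sigma(0)=\frac{\delta_1}{\partial_1F_1(0,1)},\qquad\sigma(1)=\frac{\delta_2}{\partial_2F_2(1,0)}.
\]
We attach two exponents to each zero:
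\begin{equation}\label{e:exponents}
\iota_k(z)=\begin{cases}
1/\lambda(z),&z\text{ stable},\ 0<z<1,\\[2pt]
1/\partial_kB_k(z,1-z),&z\text{ stable},\ z\in\{0,1\},\\[2pt]
\bigl(1+\sigma(z)h'(z)\bigr)/\lambda(z),&z\text{ unstable},
\end{cases}\qquad k=1,2.
\end{equation}
They differ only in the second case. For instance, if $0$ is stable, then
\[
\iota_2(0)=\frac1{\lambda(0)}<\frac1{\lambda(0)+h'(0)}=\iota_1(0).
\]
For an unstable zero $u$ we write $\iota(u)$ for the common value.

Here is the heuristic behind the third case, for $0<u<1$. A node reaches age $t$ with probability $e^{-t}$, lingers near the direction $u$ for that long with probability of order $e^{-h'(u)t}$, and then has degrees of order $e^{\lambda(u)t}$.

For an unstable zero $u$, let $U_u$ be the connected component containing $u$ of the set obtained by removing the stable zeros from $[0,1]$. On $U_u$ define $\phi_u(\theta)=|\theta-u|^{\sigma(u)-1}\tilde\phi_u(\theta)$, where
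\begin{equation}\label{e:phi}
\tilde\phi_u(\theta)=\exp\int_u^\theta\Bigl(\frac{\iota(u)\lambda(y)-1-h'(y)}{h(y)}-\frac{\sigma(u)-1}{y-u}\Bigr)dy.
\end{equation}
By \eqref{e:exponents} the two poles at $y=u$ cancel, so $\tilde\phi_u$ is positive and $C^2$. Also
\begin{equation}\label{e:ode}
(h\phi_u)'=\bigl(\iota(u)\lambda-1\bigr)\phi_u.
\end{equation}

Our second nondegeneracy assumption is the uniqueness of the minimizers in the next statement.

\begin{theorem}\label{t:main}
Assume {\rm(H)}, and suppose that for $k=1,2$ the exponent $\iota_k$ attains its minimum at a single zero $z_k$ of $h$. Put $\iin=\iota_1(z_1)$ and $\iout=\iota_2(z_2)$. Then $y^{\iin}P(I>y)$ and $y^{\iout}P(O>y)$ have finite positive limits as $y\to\infty$, and \eqref{e:mrv} holds. The tail measure $\nu$ is of one of the following four types.
\begin{enumerate}
\item[(i)] If $z_1=z_2=z$ is stable and $0<z<1$, the regular variation is standard and $\nu$ lies on the ray of direction $z$.
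\item[(ii)] If $z_1=z_2=u$ is unstable, the regular variation is standard and $\nu$ has a Lebesgue density proportional to
\[
|x|^{-2-\iota(u)}\,\phi_u(\theta(x))\,\mathbf 1\bigl(\theta(x)\in U_u\bigr).
\]
\item[(iii)] If $z_1=z_2$ is stable and equals $0$ or $1$, the regular variation is non-standard and $\nu$ is concentrated on $(0,\infty)^2$. When $z_1=z_2=0$, there is a finite nonzero measure $Q$ on $(0,\infty)$ such that
\begin{equation}\label{e:nonstd}
\nu(\cdot)=\int_0^\infty Q\bigl\{\xi:(\xi y^{\iout/\iin},y)\in\cdot\,\bigr\}\,y^{-1-\iout}\,dy.
\end{equation}
When $z_1=z_2=1$, the same holds with the coordinates exchanged.
\item[(iv)] If $z_1\ne z_2$, then $I$ and $O$ are asymptotically independent.
\end{enumerate}
\end{theorem}

The proof has two parts. We first estimate $p$ pointwise away from the stable zeros, by following a chain that runs from $x$ down toward the origin. This determines the mass that flows into the neighborhood of a stable zero, and we then compute how that mass accumulates.

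By (H),
\begin{equation}\label{e:b}
b_k(x)=B_k(x)+O(m^{1-\eta}),\qquad b_k(x+e_l)-b_k(x)=\partial_lB_k(x)+O(m^{-\eta}).
\end{equation}
If $h(0)=0$, then $\kappa(\theta)=B_1(\theta,1-\theta)/\theta$ is $C^2$ on $[0,1]$, and $\kappa_0=\kappa(0)=\lambda(0)+h'(0)>0$. In this case $c_1\delta_1=\sigma(0)\kappa_0$ and $|\kappa(\theta)-\kappa_0|\le Cx_1/m$, so
\begin{equation}\label{e:axis}
b_1(x)=\bigl(x_1+\sigma(0)\bigr)\bigl(\kappa(\theta)+O(m^{-\eta})\bigr).
\end{equation}
The endpoint $1$ is always handled by exchanging the coordinates.

Let $\Pi(\theta)=\theta+h(\theta)/\lambda(\theta)$, which is the value of $B_1/(B_1+B_2)$ in the direction $\theta$. Call a Markov chain on $\Z$, possibly stopped, \emph{ascending} if at each step one coordinate increases by 1, this being the first coordinate with probability $\Pi(\theta)+O(m^{-\eta})$. Define \emph{descending} in the same way, with a decrease by 1. The \emph{drift} is $h$ for an ascending chain and $-h$ for a descending one.

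By \eqref{e:b}, the jump chain of $X(\cdot)$ is ascending. It is a nonlinear urn of the kind studied by \cite{HLS}. Such urns do not converge to unstable points \citep{Pemantle}, but they remain between stable points with a probability that is not exponentially small \citep{Franchini}.

\begin{lemma}\label{l:drift}
Let $J$ be a nondegenerate compact interval containing no zero of $h$, and consider an ascending or a descending chain. There is a constant $C$, independent of the starting point, such that for every $\ell$ the following holds outside an event of probability at most $Ce^{-\ell/C}$. At levels $\ge\ell$, the direction never crosses $J$ against the drift, and it never stays in $J$ while the level changes by a factor $C$.
\end{lemma}

\begin{proof}
A step from level $m$ changes the direction by $\pm(\xi-\theta)/(m\pm1)$, where $\xi$ indicates a move of the first coordinate. The conditional mean of this change is $\pm h(\theta)/(m\lambda(\theta))+O(m^{-1-\eta})$. The centered changes are $O(1/m)$, and $\sum_{m\ge\ell}m^{-2}=O(1/\ell)$. By the maximal Azuma--Hoeffding inequality, outside an event of the stated probability their sum over every stretch of levels $\ge\ell$ is at most a quarter of the length of $J$ in absolute value. For large $\ell$ the same bound holds for the sum of the terms $O(m^{-1-\eta})$. Both claims follow, since $|h|/\lambda$ is bounded away from zero on $J$.
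\end{proof}

Suppose that $h(0)>0$ and that $z$ is the smallest zero. Let $0<\theta'<\theta''<z$. Apply the lemma to the jump chain, with the intervals $[0,\theta'']$ and $[\theta',\theta'']$ and with $\ell$ a small multiple of $m$. The chain leaves the first interval at a level between $\ell$ and $m$ and does not cross the second one backward. Hence
\begin{equation}\label{e:ends}
P\bigl(|D|=m,\ \theta(D)\le\theta'\bigr)\le Ce^{-m/C}.
\end{equation}
The analogous bound holds near $1$ if $h(1)<0$. Every other direction is a stable zero or belongs to some $U_u$.

\begin{prop}\label{p:local}
Assume {\rm(H)}. Let $u<1$ be an unstable zero, put $\sigma=\sigma(u)$ and $\iota=\iota(u)$, and define
\[
w(x)=\frac{\Gamma(x_1+\sigma)}{\Gamma(x_1+1)}\,W(x),\qquad W(x)=|x|^{-1-\sigma-\iota}\,\tilde\phi_u(\theta(x)).
\]
There is $C_u\in(0,\infty)$ such that $p(x)/w(x)\to C_u$ as $|x|\to\infty$, uniformly for $\theta(x)$ in compact subsets of $U_u$. For $u=1$ the same holds with $x_2$ in place of $x_1$ in the ratio of gamma functions.
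\end{prop}

\begin{proof}
All estimates are uniform for directions in a compact subset of $U_u$. Put $q=p/w$ and $\tilde b_k(x)=b_k(x-e_k)w(x-e_k)/w(x)$. At large levels, \eqref{e:rec} becomes
\begin{equation}\label{e:q}
\bigl(1+b_1(x)+b_2(x)\bigr)q(x)=\tilde b_1(x)q(x-e_1)+\tilde b_2(x)q(x-e_2).
\end{equation}

We claim that
\begin{equation}\label{e:tilde}
\tilde b_k(x)=b_k(x)-R_k(x)+O(m^{-\eta}),
\end{equation}
where
\[
R_1=\partial_1B_1+(\sigma-1)\frac{B_1}{x_1}+B_1\frac{\partial_1W}{W},\qquad R_2=\partial_2B_2+B_2\frac{\partial_2W}{W}.
\]
When $k=2$ or $0<u<1$, this follows from \eqref{e:b} and the expansion $W(x-e_k)/W(x)=1-\partial_kW/W+O(m^{-2})$. Let $k=1$ and $u=0$, and read $B_1/x_1$ as $\kappa(\theta)$. For $x_1\ge1$ the gamma functions contribute the factor $x_1/(x_1-1+\sigma)$. By \eqref{e:axis},
\[
\frac{x_1}{x_1-1+\sigma}\,b_1(x-e_1)=b_1(x-e_1)-(\sigma-1)\kappa(\theta)+O(m^{-\eta}),
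\]
and \eqref{e:tilde} follows as before. For $x_1=0$ we have $\tilde b_1=0$, $R_1=\sigma\kappa_0$ and $b_1=\sigma\kappa_0+O(m^{-\eta})$. This proves the claim.

The functions $R_k$ are $C^1$ and homogeneous of degree zero. With $w_0=x_1^{\sigma-1}W=m^{-2-\iota}\phi_u(\theta)$ we have $R_k=\partial_k(B_kw_0)/w_0$. By \eqref{e:ode},
\[
\operatorname{div}(Bw_0)=m^{-2-\iota}\bigl((h\phi_u)'-\iota\lambda\phi_u\bigr)=-w_0.
\]
Hence $R_1+R_2=-1$. With $\pi=\tilde b_1/(\tilde b_1+\tilde b_2)$, equation \eqref{e:q} now reads
\begin{equation}\label{e:harm}
q(x)=\bigl(1+O(m^{-1-\eta})\bigr)\bigl[\pi(x)q(x-e_1)+(1-\pi(x))q(x-e_2)\bigr].
\end{equation}
By \eqref{e:b} and \eqref{e:tilde}, the $\tilde b_k$ also satisfy \eqref{e:b}. Therefore
\begin{equation}\label{e:pi}
\pi(x)=\Pi(\theta)+O(m^{-\eta}),\qquad\pi(x+e_1-e_2)-\pi(x)=\frac{\Pi'(\theta)+O(m^{-\eta})}{m}.
\end{equation}

Let $Y$ move from $x$ to $x-e_1$ with probability $\pi(x)$, and to $x-e_2$ otherwise. This chain is descending, and in $U_u$ its drift points toward $u$. Take compact intervals $J'\subset J\subset U_u$ such that, relative to $[0,1]$, $J'$ is a neighborhood of $u$ and $J$ is a neighborhood of $J'$. Let $\ell$ be large. Start $Y$ at a point $x$ with $\theta(x)\in J'$ and $|x|\ge\ell$, and stop it at the first time $\tau$ at which its level is $\ell$ or its direction is outside $J$. Each level is visited at most once, so iterating \eqref{e:harm} gives
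\begin{equation}\label{e:fk}
q(x)=\bigl(1+O(\ell^{-\eta})\bigr)E_x\,q(Y_\tau).
\end{equation}
By Lemma \ref{l:drift}, the direction leaves $J$ at level $j$ with probability at most $Ce^{-j/C}$. At such a point $q\le1/w\le Cj^C$. At a fixed level $\ell$, the function $q$ takes finitely many positive values. So \eqref{e:fk}, with one large $\ell$, shows that $q$ is bounded away from $0$ and $\infty$ for directions in $J'$. Since $J'$ was arbitrary, $q$ is also bounded for directions in a neighborhood of $J$.

It remains to prove convergence. Since $\Pi'(u)=1+h'(u)/\lambda(u)>1$, there are $\epsilon>0$ and a compact interval $J_0\subset J'$, which is a neighborhood of $u$, with $\Pi'\ge1+2\epsilon$ on $J_0$. Let $\ell'>\ell$. Run two copies $Y,Y'$ from points $x,x'$ with directions in $J'$ and levels at least $C\ell'$. For the step from level $j$, both copies use the same uniform variable, and the first coordinate moves when that variable is below $\pi$. By Lemma \ref{l:drift}, outside an event of probability $Ce^{-\ell/C}$, both directions stay in $J$, enter the interior of a smaller neighborhood of $u$ before level $\ell'$, and then stay in $J_0$ down to level $\ell$.

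For $\ell\le j\le\ell'$, let $\Delta_j$ be the distance between the two first coordinates at level $j$. Set $\Delta_j=0$ if either chain has been stopped, or has been outside $J_0$ at a level in $[j,\ell']$. The two chains cannot cross without meeting, and they stay together once they meet. So \eqref{e:pi} gives
\[
E\Delta_{j-1}\le\Bigl(1-\frac{1+\epsilon}{j}\Bigr)E\Delta_j,
\qquad\text{whence}\qquad
P(\Delta_\ell\ne0)\le C\ell'(\ell/\ell')^{1+\epsilon}.
\]
From \eqref{e:fk} and the boundedness of $q$,
\[
|q(x)-q(x')|\le C\bigl(\ell^{-\eta}+e^{-\ell/C}+\ell^{1+\epsilon}(\ell')^{-\epsilon}\bigr).
\]
Let $|x|,|x'|\to\infty$, then $\ell'\to\infty$, and then $\ell\to\infty$. Thus $q$ has a limit, which is finite and positive.
\end{proof}

Summing over a level, we get for every compact interval $J\subset U_u$ and every continuous $g$
\begin{equation}\label{e:level}
m^{1+\iota(u)}\sum_{|x|=m,\ \theta(x)\in J}p(x)g(\theta(x))\to C_u\int_Jg\,\phi_u\,d\theta.
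\end{equation}

We turn to a stable zero $z$. Let $V_z$ be the connected component containing $z$ of the set obtained by removing the unstable zeros from $[0,1]$. Let $\iota^*=\iota^*(z)$ be the minimum of $\iota(u)$ over the at most two unstable zeros adjacent to $z$, with $\iota^*=\infty$ if there are none. For a compact interval $J\subset V_z$ that is a neighborhood of $z$, put
\[
S_m(r,J)=\sum_{|x|=m,\ \theta(x)\in J}x_1^r\,p(x),\qquad s(r)=\frac{1-r\kappa_0}{\lambda(z)}.
\]
Here $r\ge0$ is arbitrary if $z=0$. For $z\neq0$ we take only $r=0$, with $s(0)=1/\lambda(z)$.

\begin{lemma}\label{l:stable}
Assume {\rm(H)}.
\begin{enumerate}
\item[(a)] If $s(r)+r<\iota^*$, then $m^{1+s(r)}S_m(r,J)\to K(r)\in(0,\infty)$. The limit does not depend on $J$ and is continuous in $r$.
\item[(b)] If $s(r)+r>\iota^*$, then $S_m(r,J)=O(m^{r-1-\iota^*})$. In the case of equality this holds with an additional factor $\log m$.
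\item[(c)] If $1/\lambda(z)>\iota^*$, then
\[
\lim_{\epsilon\to0}\limsup_{m\to\infty}m^{1+\iota^*}P\bigl(|D|=m,\ |\theta(D)-z|\le\epsilon\bigr)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s(r)$. Put $H_0=1$ and, for $r>0$, $H_r(i)=\Gamma(i+\sigma(0)+r)/\Gamma(i+\sigma(0))$. Then $H_r(i)\sim i^r$ as $i\to\infty$, and
\[
H_r(i+1)-H_r(i)=rH_r(i)/(i+\sigma(0)).
\]
Terms with a factor $r$ are absent when $r=0$. The function $1-r\kappa-s\lambda$ vanishes at $z$, so the equation
\[
hv'=(1-r\kappa-s\lambda)v,\qquad v(z)=1,
\]
has a positive $C^2$ solution on $V_z$. Choose a smooth cutoff $\chi$ on $[0,1]$ that equals 1 near $z$. On a side of $z$ that has an unstable neighbor, let $\chi$ fall monotonically to $0$ inside $V_z$. On a side without one, let $\chi=1$. Then $h\chi'\ge0$.

Define
\[
\psi(x)=H_r(x_1)\,m^s\,v(\theta)\chi(\theta),\qquad A_m=\sum_{|x|=m}\bigl(1+b_1(x)+b_2(x)\bigr)p(x)\psi(x),
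\]
and let $\mathcal L\psi(x)=\sum_kb_k(x)(\psi(x+e_k)-\psi(x))$. By \eqref{e:rec},
\[
A_{m+1}-A_m=\sum_{|x|=m}p(x)\,(\mathcal L\psi-\psi)(x).
\]
Taylor's formula, \eqref{e:b} and \eqref{e:axis} give
\begin{align*}
\mathcal L\psi-\psi&=H_r(x_1)\,m^s\bigl[(r\kappa+s\lambda-1)v\chi+h(v\chi)'+O(m^{-\eta})\bigr]\\
&=H_r(x_1)\,m^s\bigl[hv\chi'+O(m^{-\eta})\bigr].
\end{align*}
For large $m$, the error term vanishes outside a compact subset of $V_z$. The directions where $\chi=1$ contribute $O(m^{-1-\eta})A_m$ to the sum. The remaining directions lie in compact subsets of the sets $U_u\cap(0,1)$ with $u$ adjacent to $z$, and there \eqref{e:level} applies. We obtain
\begin{equation}\label{e:flux}
A_{m+1}=\bigl(1+O(m^{-1-\eta})\bigr)A_m+\sum_u\bigl(\Phi_u+o(1)\bigr)m^{s+r-\iota(u)-1},
\end{equation}
where the sum is over the unstable neighbors of $z$ and
\[
\Phi_u=C_u\int_{U_u\cap V_z}\theta^r\,hv\chi'\phi_u\,d\theta>0.
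\]

If $s+r<\iota^*$, the source terms in \eqref{e:flux} are summable and eventually nonnegative. So $A_m$ has a finite positive limit. The estimates are locally uniform in $r$, so the limit is continuous in $r$. By \eqref{e:level} and \eqref{e:ends}, directions at a fixed distance from $z$ contribute $o(1)$ to $A_m$. Since $1+b_1+b_2\sim m\lambda(\theta)$, this proves (a) with $H_r(x_1)$ in place of $x_1^r$, and in particular for $r=0$.

Now let $r>0$. The function $s(r)+r$ is increasing, so (a) holds for $r=0$ as well. The points with bounded $x_1$ therefore contribute $O(m^{s(r)-s(0)})=o(1)$, and we may replace $H_r(x_1)$ by $x_1^r$.

If $s+r\ge\iota^*$, let $\Phi$ be the sum of those $\Phi_u$ for which $\iota(u)=\iota^*$. Then \eqref{e:flux} gives
\begin{equation}\label{e:grow}
A_m\sim\frac{\Phi\,m^{s+r-\iota^*}}{s+r-\iota^*}\quad\text{if }s+r>\iota^*,\qquad A_m\sim\Phi\log m\quad\text{if }s+r=\iota^*.
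\end{equation}
Choosing $\chi=1$ on $J$ proves (b).

For (c), take $r=0$, and let $\chi$ vary only where $\epsilon\le|\theta-z|\le2\epsilon$, with $|\chi'|\le2/\epsilon$. Then $h\chi'\le C$ uniformly in $\epsilon$, so $\Phi_u\le C\int_{|\theta-z|\le2\epsilon}\phi_u$. By \eqref{e:ode}, near $z$ the function $\phi_u$ is of order $|\theta-z|^{\zeta-1}$, where $\zeta=(\iota(u)\lambda(z)-1)/h'(z)$. When $\iota(u)=\iota^*<1/\lambda(z)$, we have $\zeta>0$. Thus $\Phi\to0$ as $\epsilon\to0$, and (c) follows from \eqref{e:grow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $k$, and write $z=z_k$, $\iota=\iota_k(z_k)$ and $\Theta=\theta(D)$. Put $\theta_1=\theta$ and $\theta_2=1-\theta$. Call a set $J$ of directions \emph{negligible} if $P(D_k>y,\ \Theta\in J)=o(y^{-\iota})$.

By \eqref{e:ends} and \eqref{e:level}, a compact set containing no stable zero is negligible, unless $z$ is unstable and the set meets $U_z$. Next let $z'$ be stable, and let $J\subset V_{z'}$ be a compact neighborhood of $z'$. Parts (a) and (b) of Lemma \ref{l:stable} give
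\[
E(D_k^r;\ \Theta\in J)<\infty\quad\text{for }0\le r<\min\bigl(\iota_k(z'),\iota^*(z')\bigr).
\]
When $\iota_k(z')=1/\lambda(z')$, this uses only the estimates of $S_m(0,J)$. When $z'=0$ and $k=1$, it uses those of $S_m(r,J)$ and the fact that $s(r)>0$ for $r<1/\kappa_0=\iota_1(0)$. Hence $J$ is negligible, unless $z'=z$ or $z$ is an unstable neighbor of $z'$. Up to an exchange of coordinates, there are three cases.

\emph{Case A: $z$ is stable and $\iota=1/\lambda(z)$.} Here $\iota<\iota^*(z)$, and $\theta_k>0$ at $z$. By Lemma \ref{l:stable}(a), for every small neighborhood $J$ of $z$,
\[
P(|D|>y,\ \Theta\in J)\sim K(0)\,y^{-\iota}/\iota,
\]
and the complement of $J$ is negligible. So $y^\iota P(D_k>y)$ has a finite positive limit. Given $D_k>y$, the direction $\Theta$ converges in law to $z$.

\emph{Case B: $z$ is unstable.} Let $z'$ be a stable neighbor of $z$, so that $\iota^*(z')=\iota<\iota_k(z')$. We claim that
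\begin{equation}\label{e:tight}
\lim_{\epsilon\to0}\limsup_{y\to\infty}y^\iota P\bigl(D_k>y,\ |\Theta-z'|\le\epsilon\bigr)=0.
\end{equation}
If $\iota_k(z')=1/\lambda(z')$, this follows from Lemma \ref{l:stable}(c). Otherwise we may assume $z'=0$ and $k=1$. Then $s(\iota)>0$, so there is $r\in(0,\iota)$ with $s(r)+r>\iota$. By Markov's inequality and Lemma \ref{l:stable}(b),
\[
P(D_1>y,\ \Theta\le\epsilon)\le Cy^{-r}\sum_{m>y/\epsilon}m^{r-1-\iota}\le C\epsilon^{\iota-r}y^{-\iota},
\]
which proves \eqref{e:tight}. Together with \eqref{e:level}, it gives
\[
y^\iota P(D_k>y)\to\frac{C_z}{\iota}\int_{U_z}\theta_k^{\,\iota}\,\phi_z(\theta)\,d\theta\in(0,\infty).
\]
Given $D_k>y$, the direction has a limit law with density proportional to $\theta_k^{\,\iota}\phi_z$.

\emph{Case C: $z=0$ is stable and $k=1$.} For any other zero $z'$,
\[
\iota_2(z')\ge\iota_1(z')>\iota_1(0)>\iota_2(0).
\]
Hence $z_2=0$ too, with $\iin=1/\kappa_0$ and $\iout=1/\lambda(0)$. Let $J\subset V_0$ be a compact neighborhood of $0$. Its complement is negligible for both coordinates. Put $\rho=\iout/\iin<1$. Since $s(\iin)+\iin=\iin<\iota^*(0)$, we can choose $r_1>\iin$ with $s(r_1)+r_1<\iota^*(0)$.

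Let $Q_m$ put mass $m^{1+\iout}p(x)$ at the point $x_1/m^\rho$, for each $x$ with $|x|=m$ and $\theta(x)\in J$. By Lemma \ref{l:stable}(a),
\[
\int\xi^r\,Q_m(d\xi)\to K(r),\qquad0\le r\le r_1.
\]
So the $Q_m$ are tight on $[0,\infty)$. Any limit point $Q$ has total mass $K(0)$ and Mellin transform $K(r)$ for $0<r<r_1$. The continuity of $K$ at $0$ shows that $Q\{0\}=0$. The Mellin transform then determines $Q$, and $Q_m\to Q$ weakly.

Let $g$ be continuous with compact support in $[0,\infty]^2\setminus\{0\}$, and put $y_m=mt^{-1/\iout}$. Then $tE\bigl[g(t^{-1/\iin}I,t^{-1/\iout}O);\ \Theta\in J\bigr]$ equals
\[
t^{-1/\iout}\sum_my_m^{-1-\iout}\int g\bigl(\xi y_m^\rho,\ y_m-\xi y_m^\rho\,t^{1/\iin-1/\iout}\bigr)\,Q_m(d\xi).
\]
The inner integral is bounded. For small $y_m$ it is at most $Cy_m^{\rho r_1}$, by Markov's inequality, and $\rho r_1>\iout$. By dominated convergence the sum tends to $\int g\,d\nu$, with $\nu$ as in \eqref{e:nonstd}. This proves (iii), including the marginal asymptotics.

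Assertion (i) follows from Case A for both coordinates. Assertion (ii) follows from \eqref{e:level}, and from \eqref{e:tight} for both coordinates.

Finally, let $z_1\ne z_2$. Case C cannot occur. If $\iota_1$ and $\iota_2$ agreed at both $z_1$ and $z_2$, the minimizers would not be unique. So one of the two zeros, say $z_1$, is stable, and Case A applies to it. Given $O>y$, the limit law of $\Theta$ has no atom at $z_1$. For $\epsilon>0$ and a neighborhood $J$ of $z_1$,
\begin{multline*}
tP\bigl(I>\epsilon t^{1/\iin},\ O>\epsilon t^{1/\iout}\bigr)\\
\le tP\bigl(I>\epsilon t^{1/\iin},\ \Theta\notin J\bigr)+tP\bigl(O>\epsilon t^{1/\iout},\ \Theta\in J\bigr).
\end{multline*}
The right side tends to $0$ if we let $t\to\infty$ and then shrink $J$ to $z_1$. With the marginal asymptotics, this proves (iv).
\end{proof}

\begin{remark}
Proposition \ref{p:local} applies to every unstable zero, dominant or not. It therefore also gives the hidden regular variation, of index $\iota(u)$, inside the cone over $U_u$. The uniqueness of the minimizers cannot simply be dropped from Theorem \ref{t:main}. By \eqref{e:grow}, a tie between a stable zero and an unstable neighbor produces a logarithmic factor.
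\end{remark}

We now specialize to the affine rules of \cite{Britton},
\[
f_1(x)=x_1+\xi_1x_2+\delta_1,\qquad f_2(x)=\xi_2x_1+x_2+\delta_2,\qquad\xi_k\ge0,\ \delta_k>0.
\]
They satisfy (C) and (H). By \eqref{e:means}, Theorem \ref{t:lln} holds with
\[
c_k=a_k/\bigl(1+\xi_k+\delta_k(1-\beta)\bigr).
\]

\begin{corollary}\label{c:affine}
Label the coordinates so that $c_1\ge c_2$, and suppose that $c_1>c_2$ or $\xi_1\xi_2>0$.
\begin{enumerate}
\item[(a)] If $\xi_2=0$, the tail measure is of type {\rm(iii)}, with indices $1/c_1$ and $1/c_2$.
\item[(b)] If $\xi_2>0$, it is of type {\rm(i)}. The index is the reciprocal of the Perron root of $\bigl(\begin{smallmatrix}c_1&c_1\xi_1\\c_2\xi_2&c_2\end{smallmatrix}\bigr)$, and the ray is spanned by the right Perron eigenvector.
\end{enumerate}
\end{corollary}

\begin{proof}
Here
\[
h(\theta)=c_1\xi_1(1-\theta)^2+(c_1-c_2)\theta(1-\theta)-c_2\xi_2\theta^2.
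\]
If $\xi_2=0$, the only stable zero is $1$, with exponents $1/c_1$ and $1/c_2$. If $\xi_2>0$, the only stable zero $z$ lies in $(0,1)$. Then $(z,1-z)$ is a positive eigenvector of the matrix, so $\lambda(z)$ is the Perron root, which is at least $c_1$. In both cases there is a further zero only when $\xi_1=0$. It is the unstable zero $0$, whose exponent $(1+\delta_1(c_1-c_2))/c_2$ exceeds $1/c_2$.
\end{proof}

For $\xi_1=\xi_2=0$ and $c_1\neq c_2$, this recovers the non-standard regular variation found by \cite{SRTDWW}, who also obtain the tail measure in closed form. Part (b) shows that their regime is fragile. If the faster growing degree feeds the slower one at all, the two indices merge and the tail measure collapses to a ray.

\subsection{The variety of dependence structures}

We first give an explicit family in which the type changes, and then show that type (ii) can produce any smooth shape.

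\subsubsection{A phase transition.}
Let $\alpha=\gamma$ and $\varphi(\theta)=\xi\theta+\zeta\theta(1-\theta)$, and consider
\[
f_1(x)=x_1\bigl(1+\varphi(\theta)\bigr)+\delta,\qquad f_2(x)=x_2\bigl(1+\varphi(1-\theta)\bigr)+\delta.
\]
For small $\xi$ and $\zeta$, condition \eqref{e:rows} holds. By symmetry and the uniqueness in Theorem \ref{t:lln}, $c_1=c_2$. Then
\[
h(\theta)=c_1\xi\,\theta(1-\theta)(2\theta-1),\qquad\lambda(\tfrac12)=c_1\bigl(1+\tfrac\xi2+\tfrac\zeta4\bigr),\qquad\lambda(0)=\lambda(1)=c_1(1+\xi).
\]
If $\xi<0\le\zeta$, the stable zero $1/2$ dominates, and we have full asymptotic dependence. If $\xi>0$, the endpoints are stable, $1/2$ is unstable, and
\[
\iin=\iout=\min\Bigl\{\frac1{c_1(1+\xi)},\ \frac{1+c_1\xi/2}{c_1(1+\xi/2+\zeta/4)}\Bigr\}
\]
whenever the two terms differ. For $\zeta<2\xi(1+c_1+c_1\xi)$ the degrees are asymptotically independent. When the inequality is reversed, the angular measure has a positive density on $(0,1)$, although the only stable directions are the axes. Types (i), (ii) and (iv) thus all occur arbitrarily close to the same linear rule.

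\subsubsection{Prescribing the angular measure.}

\begin{theorem}\label{t:all}
Let $\iota>1/\min(a_1,a_2)$, and let $\phi$ be a strictly positive $C^\infty$ probability density on $[0,1]$. There are smooth functions $\psi_1,\psi_2$ on $[0,1]$ with the following property. For every small enough $\epsilon>0$, one can choose $\delta_1,\delta_2>0$ so that the rule
\[
f_k(x)=x_k\bigl(1+\epsilon\psi_k(\theta(x))\bigr)+\delta_k
\]
satisfies {\rm(C)}, and its limiting degree distribution is standard regularly varying with index $\iota$ and angular density $\phi$.
\end{theorem}

Every $\iota>1$ is admissible when $\beta$ is close to 1. The densities in the theorem are weakly dense among all probability measures on $[0,1]$.

\begin{proof}
Let $h_0(\theta)=\theta(1-\theta)(\theta-\frac12)$, and put
\[
\psi_1=\frac{(h_0\phi)'}{\phi}+\frac{\iota h_0}{\theta},\qquad\psi_2=\frac{(h_0\phi)'}{\phi}-\frac{\iota h_0}{1-\theta}.
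\]
Let $\delta^0_k=(\iota a_k-1)\bar d>0$, and let $\delta$ range over the rectangle $|\delta_k-\delta^0_k|\le\delta_k^0/2$. For small $\epsilon$, both (H) and \eqref{e:rows} hold throughout the rectangle.

We choose $\delta$ so that the vector in Theorem \ref{t:lln} is $c=(1/\iota,1/\iota)$. For this $c$, each coordinate of $X(t)$ is dominated by a linear birth process with immigration whose birth rate per individual is $(1+C\epsilon)/\iota<1$. Hence a moment of $X(T)$ of order greater than 1 is bounded uniformly in $\delta$. Each $p^c(x)$ is continuous in $\delta$ by \eqref{e:rec}, so the means $EX_k(T)$ are continuous in $\delta$ too. By \eqref{e:means},
\[
EX_k(T)=\frac{\iota(1-a_k)\bar d+\delta_k}{\iota-1+O(\epsilon)}=\bar d+\frac{\delta_k-\delta_k^0}{\iota-1}+O(\epsilon).
\]
For small $\epsilon$, the function $EX_k(T)-\bar d$ thus has opposite signs on the two sides of the rectangle on which $\delta_k$ is extreme. By the Poincar\'e--Miranda theorem, two continuous functions with this property have a common zero in the rectangle. For that $\delta$, the limiting distribution is $p^c$.

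Now \eqref{e:lh} gives
\[
h=\epsilon h_0,\qquad\iota\lambda=1+(h\phi)'/\phi.
\]
At each of the three zeros of $h$ we have $\iota\lambda=1+h'$. The unstable zero $1/2$ therefore has exponent $\iota$. The zeros $0$ and $1$ are stable with $1/\lambda>\iota$, so all their exponents exceed $\iota$. Theorem \ref{t:main}(ii) applies with $U_{1/2}=(0,1)$. Both $\phi$ and $\phi_{1/2}$ are positive $C^1$ solutions of \eqref{e:ode} on $(0,1)$, so they are proportional.
\end{proof}

\end{document}
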